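\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EG}{\mathcal{EG}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dE}{d_{\mathcal{E}}}

\begin{document}
\title[Relatively hyperbolic graphs with hyperbolic peripherals]
{A short proof of hyperbolicity for relatively hyperbolic graphs
with hyperbolic peripheral subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, that a graph which is
hyperbolic relative to uniformly hyperbolic subgraphs is hyperbolic.
The subgraphs are uniformly quasi-convex, enlargements of electrified
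geodesics are uniform quasi-geodesics, and all constants are explicit.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a graph, possibly locally infinite, and let
$\HH=\{H_c\mid c\in\mathcal{C}\}$ be a family of connected subgraphs.
Attaching a cone over the vertices of each $H_c$ produces the
\emph{electrification} $\EG$. One calls $\G$ \emph{hyperbolic relative
to $\HH$} if $\EG$ is hyperbolic and Farb's \emph{bounded penetration
property} holds. A geodesic in $\EG$ gives rise to a path in $\G$, its
\emph{enlargement}, when each passage through a cone point is replaced
by a geodesic in the base of the cone.

Farb \cite{F98} proved with isoperimetric inequalities that a group
which is hyperbolic relative to hyperbolic subgroups is hyperbolic; see
also \cite[Corollary 2.41]{O06}. Brock and Farb \cite{BF06} observed
that this method extends to locally infinite graphs. Hamenst\"adt
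\cite[Theorems 1 and 2.4]{H14} gave a different proof which also
controls quasi-geodesics, and she applied it inductively to disc
graphs of handlebodies. Our purpose is a simpler proof of her theorem.
The applications in \cite{H14} are not revisited.

\begin{theo}\label{main}
Suppose that $\G$ is hyperbolic relative to $\HH$ and that the graphs
$H_c$ are $\delta$-hyperbolic for a common $\delta$. Then $\G$ is
hyperbolic, the subgraphs $H_c$ are uniformly quasi-convex, and
enlargements of geodesics in $\EG$ are uniform quasi-geodesics in $\G$.
\end{theo}

Bounded penetration is used once, for paths of bounded length. It shows
that a geodesic in $\EG$ which avoids a cone point has bounded
projection to the base of that cone. The theorem then follows from two
observations. First, given a triangle of enlargements, a shortest path
in $\EG$ from a point on one side to the other two sides can be followed
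in $\G$ at bounded cost. Second, a vertex can project deep into at most
one of the segments which are inserted in an enlargement, so the length
of an enlargement can be bounded by counting vertices.

We keep from \cite{H14} the plan of showing that triangles of
enlargements are thin. The two main steps of that proof are no longer
needed: the fellow traveling of enlargements of arbitrary efficient
quasi-geodesics, and the replacement of a triangle by a tripod of such
quasi-geodesics. We use no isoperimetric inequality, no bound on the
intersections $H_c\cap H_{c'}$, and no equivalence between definitions
of relative hyperbolicity \cite{S12}. In fact the proof quotes no
result from the literature.

Several of the ideas are borrowed. The projection estimate,
Lemma \ref{bgi}, is an analog of the bounded geodesic image theorem of
Masur and Minsky \cite{MM00}, and its proof is Dahmani's argument on
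large angles in triangles \cite[Lemma 1.8]{D06}. For relatively
hyperbolic groups, Sisto \cite{S13} obtains such an estimate, a distance
formula and the quasi-geodesic property of enlargements from the theory
of asymptotically tree-graded spaces. Our counting argument is in the
spirit of the lower bounds in the distance formulas of \cite{S13,BBF15}.
Lemma \ref{guess} is an instance of the guessing geodesics criterion of
Bowditch \cite[Proposition 3.1]{B14} and Masur and Schleimer
\cite{MS13}, a variant of which is quoted in \cite{H14}. We include the
standard proof.

Section 2 contains the definitions and the projection estimate.
Hyperbolicity and quasi-convexity are proved in Section 3, and the
statement on quasi-geodesics in Section 4.

\section{Projections to the peripheral subgraphs}

In this section we state a quantitative form of Theorem \ref{main} and
prove the estimate on which the rest of the argument depends.

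Edges have length one, points are vertices, and paths are edge paths.
The length of a path $\gamma$ is $|\gamma|$, and constant paths count as
geodesics. We write $N_r(A)$ for the closed $r$-neighborhood of $A$. A
connected graph is \emph{$\delta$-hyperbolic} if each side of a geodesic
triangle lies in the $\delta$-neighborhood of the other two. (Allowing
points in the interior of edges changes $\delta$ only by a universal
factor and additive constant.) A path $\gamma$ is an
\emph{$L$-quasi-geodesic} if the distance between $\gamma(s)$ and
$\gamma(t)$ is always at least $|s-t|/L-L$. For $L\geq1$, every path of
length at most $L$ has this property. A subgraph is
\emph{$k$-quasi-convex} if its $k$-neighborhood contains all geodesics
between its points.

The graph $\EG$ consists of $\G$ together with one \emph{cone point}
for each member of $\HH$, joined by an edge to every vertex of that
member. If $v$ is a cone point, then $H_v$ denotes the corresponding
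subgraph and $d_v$ its intrinsic path metric. The metrics of $\G$ and
$\EG$ are $d$ and $\dE$. A path in $\EG$ is \emph{efficient} if it
visits no cone point twice.

\begin{definition}[{\cite[Definitions 2.1 and 2.2]{H14}}]\label{relhyp}
The graph $\G$ is \emph{hyperbolic relative to $\HH$} if $\EG$ is
hyperbolic and if for each $L$ there is a number $p(L)$ for which the
following holds. Suppose that $\gamma,\gamma'$ are efficient
$L$-quasi-geodesics in $\EG$ with common endpoints, and that $\gamma$
has consecutive vertices $a,v,b$, where $v$ is a cone point and
$d_v(a,b)\geq p(L)$. Then $\gamma'$ visits $v$, and the vertices before
and after $v$ on $\gamma'$ are $p(L)$-close in $H_v$ to $a$ and $b$,
respectively.
\end{definition}

We only use that $\gamma'$ visits $v$.

Let $\gamma$ be a geodesic in $\EG$ with endpoints in $\G$. An
\emph{enlargement} $\hat\gamma$ of $\gamma$ arises by replacing each
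subpath $a,v,b$, where $v$ is a cone point, by a geodesic in $H_v$ from
$a$ to $b$. We call this geodesic the \emph{segment inserted at $v$}.
For brevity, a path in $\G$ is \emph{preferred} if it is an enlargement
of a geodesic. Any two vertices of $\G$ are joined by a preferred path,
and the reverse of a preferred path is preferred.

From now on we assume the hypotheses of Theorem \ref{main}. Fix positive
integers $\Delta,\delta,P$ such that $\EG$ is $\Delta$-hyperbolic, each
$H_v$ is $\delta$-hyperbolic, and $P\geq p(8\Delta+2)$. Put
\[K=(\Delta+2)(3\delta+5P),\qquad D=4K\log_2K.\]
We shall prove the following.

\begin{theorem}\label{quant}
The graph $\G$ is $(3D+K)$-hyperbolic, each $H_v$ is $2D$-quasi-convex,
and each preferred path is a $3P$-quasi-geodesic in $\G$.
\end{theorem}

For a cone point $v$ and a vertex $x\neq v$ of $\EG$, the
\emph{projection} $\pi_v(x)\subset H_v$ is the non-empty set of
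neighbors of $v$ which lie on a geodesic in $\EG$ from $v$ to $x$. Thus
$\pi_v(x)=\{x\}$ for $x\in H_v$. The projection of a path is the union
of the projections of its vertices.

\begin{lemma}\label{bgi}
If a geodesic $\gamma$ in $\EG$ avoids the cone point $v$, then
$\pi_v(\gamma)$ has diameter at most $P$ in $H_v$. In particular, so
does $\pi_v(x)$ for each vertex $x\neq v$.
\end{lemma}

\begin{proof}
Let $a\in\pi_v(x)$ and $b\in\pi_v(y)$ be distinct, with $x,y\in\gamma$.
We may assume that $x,y$ are the endpoints of $\gamma$. Choose geodesics
$\xi,\eta$ from $v$ to $x,y$ whose second vertices are $a,b$.

There is a path of length at most $2\Delta$ which avoids $v$ and joins
$a$ to a vertex $x'\in\gamma\cup\eta$. Indeed, if $|\xi|\leq\Delta+1$,
follow $\xi$ to $x'=x$. Otherwise follow $\xi$ to its vertex at distance
$\Delta+1$ from $v$, and cross to $\gamma\cup\eta$ by a path of length
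at most $\Delta$, which is too short to reach $v$. In the same way, join
$b$ to a vertex $y'\in\gamma\cup\xi$. Both $x'$ and $y'$ are within
$2\Delta+1$ of $v$.

If $x'\in\eta$, we return from $x'$ along $\eta$ to $b$ in at most
$2\Delta$ steps. The case $y'\in\xi$ is symmetric. Otherwise $x',y'$
bound a subpath of $\gamma$ of length at most $4\Delta+2$. In each case
$a$ is joined to $b$ by a path of length at most $8\Delta+2$ which
avoids $v$. Erase its loops. The result and the path $a,v,b$ are
efficient $(8\Delta+2)$-quasi-geodesics with common endpoints, and only
the latter visits $v$. Hence $d_v(a,b)<p(8\Delta+2)\leq P$.
\end{proof}

\section{Hyperbolicity and quasi-convexity}

This section contains the proof of the first two assertions of
Theorem \ref{quant}. The main point is that triangles of preferred
paths are thin.

\begin{proposition}\label{thin}
Let $\alpha,\beta_1,\beta_2$ be geodesics in $\EG$ from $x$ to $y$, from
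$x$ to $z$ and from $y$ to $z$, where $x,y,z\in\G$. For any choice of
enlargements we have
$\hat\alpha\subset N_K(\hat\beta_1\cup\hat\beta_2)$ in $\G$.
\end{proposition}

\begin{proof}
Fix $u\in\hat\alpha$ and put $B=\hat\beta_1\cup\hat\beta_2$ and
$R=3\delta+5P$. We first show that for every cone point $v$ and all
$a\in\pi_v(u)$, $b\in\pi_v(z)$,
\begin{equation}\label{alt}
d(a,B)\leq R\quad\text{or}\quad d_v(a,b)\leq R-P.
\end{equation}

To each side $\gamma\in\{\alpha,\beta_1,\beta_2\}$ we assign a geodesic
$\gamma^v$ in $H_v$ which joins the projections of the endpoints of
$\gamma$. If $\gamma$ visits $v$, take the segment inserted at $v$.
Otherwise take any such geodesic, choosing it to end at $b$ if
$\gamma=\beta_i$; its length is at most $P$ by Lemma \ref{bgi}. The sets
$\pi_v(x),\pi_v(y),\pi_v(z)$ have diameter at most $P$. Hence
$\alpha^v,\beta_1^v,\beta_2^v$ are alternate sides of a geodesic hexagon
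in $H_v$ whose other sides have length at most $P$. A side of this
hexagon lies within $3\delta$ of the other five, so
\[\alpha^v\subset N_{3\delta+P}(\beta_1^v\cup\beta_2^v)
\quad\text{in }H_v.\]
Moreover, $d_v(a,\alpha^v)\leq2P$. Indeed, if $u\in\alpha^v$ then $a=u$.
If not, $u$ is equal or adjacent to a vertex $w\neq v$ of $\alpha$, and
we apply Lemma \ref{bgi} to a geodesic from $u$ to $w$ and to a subpath
of $\alpha$ which joins $w$ to $x$ or $y$ and avoids $v$.
Thus $d_v(a,\beta_i^v)\leq3\delta+3P$ for some $i$. Either
$\beta_i^v\subset B$, or $\beta_i^v$ has length at most $P$ and ends at
$b$. This proves (\ref{alt}).

Now let $\zeta$ be a shortest path in $\EG$ from $u$ to
$\beta_1\cup\beta_2$, ending at $q\in\beta_j$, say. Its length is at
most $\Delta+1$. If $q$ is a cone point, prolong $\zeta$ by the edge of
$\beta_j$ which leads from $q$ towards $z$. Then $\zeta$ ends in $B$,
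and $|\zeta|\leq\Delta+2$.

Let $a,v,a'$ be consecutive vertices of $\zeta$, with $v$ a cone point.
Then $a\in\pi_v(u)$, and $d_v(a',b)\leq P$ for $b\in\pi_v(z)$. To see
the latter, note that $a'\in\pi_v(z)$ if $v=q$. If $v\neq q$, then
$a'\in\pi_v(q)$ and $\beta_j$ avoids $v$ by the choice of $\zeta$. In
both cases Lemma \ref{bgi} applies. So (\ref{alt}) gives
\[d(a,B)\leq R\quad\text{or}\quad d(a,a')\leq R.\]
We can therefore follow $\zeta$ in $\G$, bypassing each cone point in at
most $R$ steps, until either $\zeta$ ends or we are within $R$ of $B$.
Hence $d(u,B)\leq R|\zeta|\leq K$.
\end{proof}

It remains to compare preferred paths with geodesics. This is the usual
guessing geodesics argument \cite{B14,MS13}.

\begin{lemma}\label{guess}
Let $\sigma$ be a geodesic in $\G$ and let $\rho$ be a preferred path
with the same endpoints. Then $\rho\subset N_D(\sigma)$ and
$\sigma\subset N_{2D}(\rho)$.
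\end{lemma}

\begin{proof}
If $|\sigma|\leq1$, then $\rho$ and $\sigma$ have the same vertices.
Bisecting $\sigma$ and using Proposition \ref{thin}, we obtain by
induction on $k$ that
\begin{equation}\label{log}
\rho\subset N_{kK}(\sigma)\quad\text{whenever }|\sigma|\leq2^k.
\end{equation}
So there is a least integer $t\geq0$ such that for every subpath $\tau$
of $\sigma$, all preferred paths between the endpoints of $\tau$ lie in
$N_t(\tau)$. We claim that $t\leq D$, and we may assume that $t>2K$.
After replacing $\sigma,\rho$ by a pair which realizes $t$, there are
$u\in\rho$ and $q\in\sigma$ with $d(u,\sigma)=d(u,q)=t$.

Let $x,y$ be the endpoints of $\sigma$. Let $x',y'$ be the vertices of
$\sigma$ at distance $2t+2K+1$ before and after $q$; if one of them does
not exist, use the corresponding endpoint instead. By Proposition
\ref{thin}, applied twice, $u$ is within $2K$ of a preferred path from
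$x$ to $x'$, from $x'$ to $y'$, or from $y'$ to $y$. In the first case
$d(q,\sigma[x,x'])\leq2t+2K$. This forces $x'=x$ and hence $t\leq2K$, a
contradiction. The third case is symmetric. In the second case we have
$d(x',y')\leq4t+4K+2\leq8t$, and (\ref{log}) yields
\[t\leq2K+K\lceil\log_2(8t)\rceil\leq K(6+\log_2t).\]
Since $K\geq24$, this implies $t\leq4K\log_2K=D$.

We return to the original pair $\sigma,\rho$, with initial vertex $x$.
Given $q\in\sigma$, choose $u\in\rho$ with $d(x,u)=d(x,q)$, and choose
$q'\in\sigma$ with $d(u,q')\leq D$. Then
$d(q,q')=|d(x,u)-d(x,q')|\leq D$, and therefore $d(q,u)\leq2D$.
\end{proof}

\begin{corollary}\label{hyp}
The graph $\G$ is $(3D+K)$-hyperbolic, and each $H_v$ is
$2D$-quasi-convex.
\end{corollary}

\begin{proof}
Given a geodesic triangle in $\G$, join its corners by preferred paths.
Lemma \ref{guess} and Proposition \ref{thin} place each side within
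$2D+K+D$ of the other two. Next let $a,b\in H_v$ with $d(a,b)\geq2$.
Then $a,v,b$ is a geodesic in $\EG$, and its enlargements lie in $H_v$.
By Lemma \ref{guess}, every geodesic in $\G$ from $a$ to $b$ lies in
$N_{2D}(H_v)$. For $d(a,b)\leq1$ there is nothing to prove.
\end{proof}

\section{Enlargements are quasi-geodesics}

In this section we bound the length of a preferred path. The argument
uses only Lemma \ref{bgi}, and not the hyperbolicity of the graphs
$H_v$.

\begin{lemma}\label{count}
A preferred path from $x$ to $y$ has length at most $3P\,d(x,y)$.
\end{lemma}

\begin{proof}
Let the path be an enlargement $\hat\gamma$ of the geodesic $\gamma$,
and let $x=z_0,\dots,z_n=y$ be a geodesic in $\G$. Then
$|\gamma|\leq n$, and $\gamma$ has at most $n/2$ cone points.

Let $a,v,b$ be consecutive vertices of $\gamma$, with $v$ a cone point.
Choose $a_i\in\pi_v(z_i)$ with $a_0=a$ and $a_n=b$. By Lemma \ref{bgi},
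$d_v(a_i,a_{i+1})\leq P$. Define
\[I_v=\{i\mid d_v(a_i,a)>P\text{ and }d_v(a_i,b)>P\}
\subset\{1,\dots,n-1\}.\]
Let $j$ be the last index with $d_v(a_j,a)\leq P$, and let $k\geq j$ be
the first index from $j$ on with $d_v(a_k,b)\leq P$. All indices
strictly between $j$ and $k$ belong to $I_v$, so
\[d_v(a,b)\leq P(k-j+2)\leq P(|I_v|+3).\]

If $i\in I_v$, then by Lemma \ref{bgi} all geodesics in $\EG$ from $z_i$
to $x$ or to $y$ visit $v$. Consequently
\[\dE(z_i,x)-\dE(z_i,y)=\dE(v,x)-\dE(v,y).\]
The right hand side determines the position of $v$ on $\gamma$. Thus the
sets $I_v$ are pairwise disjoint. Summing over the cone points of
$\gamma$, we get
\[|\hat\gamma|\leq|\gamma|+\sum_v\bigl(P(|I_v|+3)-2\bigr)
\leq n+Pn+(3P-2)\frac n2\leq3Pn.\qedhere\]
\end{proof}

\begin{corollary}\label{qg}
Every preferred path is a $3P$-quasi-geodesic in $\G$.
\end{corollary}

\begin{proof}
Let $\hat\gamma$ be a preferred path which ends at $y$. We claim that
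the tail of $\hat\gamma$ from any of its vertices $u$ becomes preferred
after removing at most $P$ initial edges. This is clear unless $u$ is an
interior vertex of the segment inserted at a cone point $v$. Let
$b\in\pi_v(y)$ be the last vertex of this segment. If $d_v(u,b)\leq P$,
remove the edges from $u$ to $b$. Otherwise Lemma \ref{bgi} shows that a
geodesic in $\EG$ from $u$ to $y$ visits $v$. Then the edge from $u$ to
$v$ followed by $\gamma[v,y]$ is a geodesic, and the tail is an
enlargement of it.

Now consider a subpath of $\hat\gamma$ of length $m>2P$, from $u$ to
$u'$. Apply the claim at $u$, reverse the resulting preferred path, and
apply the claim at $u'$. We see that the subpath becomes preferred after
removing at most $P$ edges at each end. Lemma \ref{count} gives
\[m-2P\leq3P\bigl(d(u,u')+2P\bigr),\]
and hence $d(u,u')\geq m/(3P)-3P$. For $m\leq2P$ this inequality is
trivial.
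\end{proof}

Corollaries \ref{hyp} and \ref{qg} together are Theorem \ref{quant}, and
Theorem \ref{main} follows.

\end{document}
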